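# Doped resonating-valence-bond states: Proof of off-diagonal order and of an inverse-square gap in three-dimensional dimer models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rydberg arrays enforce dimer constraints only approximately, so the spin-ice states they prepare contain monomers. Recent Monte Carlo work on diamond and cubic lattices indicates that mobile monomers replace the Coulomb liquid by a state with off-diagonal long-range order. We prove this order at the doped Rokhsar-Kivelson point, for every background filling and every doping density $0<p<1$, with an explicit lower bound on the condensate. We also determine the scaling of the true excitation gap, which the single-mode approximation only bounds from above. One doped dimer already removes all topological degeneracy, and at fixed doping the gap is of exact order $L^{-2}$. The surface operator of a cube of side $l$ is at most $e^{-2p(1-p)l^2}$ in modulus in the thermodynamic limit. With hopping between all adjacent links, the single-mode monomer dispersion of the cubic lattice vanishes only at $\Gamma$.

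## I. Introduction

The Rydberg blockade turns an array of atoms into a constrained system of dimers. Experiments have used it to probe spin-liquid states in two dimensions [1,2], and a pyrochlore array has been proposed as a route to quantum spin ice [3]. The effective description is a quantum dimer model [4] on a three-dimensional bipartite lattice. Its Rokhsar-Kivelson (RK) point is expected to border a U(1) Coulomb phase [5,6].

Monomers break the local constraint behind this phase. Doped RK Hamiltonians were studied earlier in two dimensions [7,8]. Wang, Liu, Wang and Yan [9] considered diamond and cubic lattices with $n$ or $n+1$ dimers on each site. From samples of linear size up to 32, they concluded that any doping produces off-diagonal long-range order and suppresses the surface operator. They studied excitations in the single-mode approximation (SMA). Being variational, the SMA cannot exclude degenerate ground states or much softer modes.

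Existing rigorous results do not settle these questions. The ordinary monomer-dimer model, $n=0$, has no phase transition [10,11]. Optimal relaxation bounds are known for number-changing dynamics of log-concave degree constraints that allow empty sites [12]. At fixed dimer number, Jain and Mizgerd [13] obtained an inverse-polynomial gap for $n=0$ on general graphs, with moves of unlimited range. The $L^{-2}$ gap of conservative lattice gases [14,15] is proved under a mixing hypothesis and for exchanges that are never blocked. General results on frustration-free Hamiltonians show that the dynamical exponent is at least 2 [16], while constrained chains can have exponents near 3 [17].

In this work we prove that the doped RK state is ordered, that it is the only ground state of its number sector, and that its dynamical exponent is exactly 2. No mixing hypothesis or small parameter is needed, and no numerics are used.

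Several tools are borrowed. We use Wagner's stable polynomials [18] and the pairing of links into alternating trails [19]. The condensate bound extends an argument of Csikvári for $n=0$ [20]. The gap proof uses path encodings [21], short augmenting paths as in Ref. [13], and comparison with long jumps [22]. The main new steps are a decay estimate for trails that holds against *every* fixed configuration, and a method for moving a dimer through an arbitrary constrained background.

## II. Diamond lattice

Consider a periodic diamond lattice of $L\times L\times L$ unit cells, $L\ge4$, with sublattices $A$ and $B$ of $N$ sites each. We write $z$ for the coordination number, so that the arguments also apply in Sec. III.

Fix $0\le n\le z-1$. A set $C$ of occupied links is *admissible* if each site $x$ touches $d_x=n$ dimers (a *low* site) or $d_x=n+1$ dimers (a *high* site). Both sublattices then have the same number $m$ of high sites, and $|C|=nN+m$. Let $\Omega_m$ be the set of these configurations, $\mu_m$ the uniform measure on it, and $p=m/N$ the doping density. We write $C\oplus F$ for $C$ with the links in $F$ flipped.

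The doped RK Hamiltonian is
$$
H=\Big(t\sum_{\rm ring}+\,t'\sum_{\rm hop}\Big)\big(|C\rangle-|C'\rangle\big)\big(\langle C|-\langle C'|\big),\qquad t\ge0,\ t'>0 .\tag{1}
$$
The sums run over unordered pairs of admissible configurations related by a plaquette ring exchange or by a *hop*. A hop moves a dimer to any link that shares a site with it. The state $|\Psi_m\rangle\propto\sum_{C\in\Omega_m}|C\rangle$ has zero energy. We denote the occupation of link $e$ by $D_e$, and its creation and annihilation operators by $D_e^\pm$.

Unless stated otherwise, $\varepsilon\le p\le1-\varepsilon$ for an arbitrary fixed $\varepsilon>0$, and $L$ is large. The constants in $\lesssim$, $\asymp$, $O(\cdot)$ and "bounded", and the positive constants $c$, depend only on the lattice and $\varepsilon$.

**Flux mapping.** Draw an arrow from $B$ to $A$ on each dimer, and from $A$ to $B$ on each empty link. Set $q_x=d_x-n$ on $A$ and $q_x=n+1-d_x$ on $B$. Up to a constant, $q_x$ counts incoming arrows. Admissibility means that each site is a *hole* ($q_x=0$) or a *particle* ($q_x=1$). Reversing all arrows exchanges holes with particles and $n$ with $z-1-n$. We call this the mirror symmetry.

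A simple directed path from a hole to a particle is *active*. Flipping it exchanges the types of its ends and preserves admissibility. An even active path conserves the dimer number, and a hop is the case of length two. An odd one adds a dimer if it starts on $A$ and removes one if it starts on $B$. The difference of two admissible configurations splits into directed cycles and active paths with distinct ends.

We use two elementary moves.

(M1) An active path can be flipped one link at a time through admissible configurations. An even one can be flipped by hops. Indeed, list all its sites, or every second site, respectively. Some hole in the list is followed by a particle. After that piece is flipped, the two remaining pieces are active or empty, and induction applies.

(M2) An adding and a removing path with no common site can be flipped by hops along them and one exchange of the occupations of their last links. For each path, apply (M1) to its even initial part. Do this before the exchange if the penultimate site is a particle, and afterwards otherwise.

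**Lemma 1.** *There is a lattice constant $R$ such that the following hold for every $m$ and every $C\in\Omega_m$.*

*(a) Each site has a directed path of length at most $R$ to a particle, and one from a hole. Hence each ball of radius $R$ contains an active link.*

*(b) There are $m$ link-disjoint removing paths and $N-m$ link-disjoint adding paths. If $\varepsilon/2\le p\le1-\varepsilon/2$, at least $\varepsilon N/4$ of each kind are short, meaning of length at most $4z/\varepsilon$.*

*(c) Any admissible $C\oplus F$ can be reached through admissible configurations by $O(|F|)$ single-link flips within distance $R$ of $F$.*

*Proof.* (a) Send a flow $\alpha=(n+\frac12)/z$ along each empty arrow and $1-\alpha$ along each dimer arrow. The net outflow at $x$ is $\frac12-q_x$. Let $U_j$ be the set reachable from the given site in at most $j$ steps. If it contains only holes, then $z|U_{j+1}\setminus U_j|\ge|U_j|/2$. This exponential growth contradicts $|U_j|=O(j^3)$ after a bounded number of steps. The second statement is the mirror image.

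(b) The lattice is a union of $z$ perfect matchings $\mathcal M_\delta$, one for each link vector $\delta$ from $A$ to $B$. Thus $\Omega_0$ and $\Omega_N$ are nonempty. Decomposing the difference of $C$ with a member of either set gives the paths. Their total length is at most $zN$.

(c) Flip the paths in $F$ by (M1). A cycle containing a hole and a particle is flipped as two successive active paths. For a cycle of holes, first flip a shortest directed path from the cycle to a particle, then flip the cycle, then restore the path. A cycle of particles is the mirror case. ∎

The next lemma shows that no background blocks a dimer.

**Lemma 2.** *For any $m$, suppose $C$ and $C\oplus\{e,e'\}$ lie in $\Omega_m$, and let $D={\rm dist}(e,e')$. They are joined by $O(1+D)$ hops. Each intermediate configuration differs from $C$ on a bounded number of links, all within distance $D+O(1)$ of $e$.*

*Proof.* We may assume that $e,e'$ share no site, so both are active. Extend them to a maximal site-disjoint family of active links, called *stations*. A flipped station is still active.

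By Lemma 1(a) and maximality, each non-station hole has a directed path of length at most $R$ that runs through non-station holes to a station site. Let the hole point along the first step of a shortest such path. Treat non-station particles by the mirror rule. Following pointers assigns a station to every site. Branches leading to different stations are disjoint.

Call two stations *neighbors* if some link $x\to y$ joins sites assigned to them. Maximality excludes the case that $x$ is a non-station hole and $y$ a non-station particle. The link and the two branches therefore form one of three connections:

1. a directed path from one station to the other;
2. two directed paths from a non-station hole $x$ to the two stations, meeting only at $x$;
3. the mirror image of case 2.

Flipping stations does not affect these connections.

Let neighbors $u\to w$ and $u'\to w'$ have opposite occupations. Then $u,w'$ lie on one sublattice and $u',w$ on the other. In case 1, with the connection leaving the first station, flip $u\leadsto w'$ and then $u'\leadsto w$. In case 2, label the stations so that $x$ and $w$ share a sublattice. Flip $x\leadsto w$, then $u\leadsto x\leadsto w'$, then $u'\leadsto x$.

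Each of these paths follows the connection, extended by station links where needed, and is even and active when used. The net effect is to flip the two stations. By (M1), neighbors thus exchange occupations in a bounded number of hops.

A shortest lattice path from $e$ to $e'$ gives a chain of $O(1+D)$ distinct stations in which successive ones are neighbors. Suppose $e$ is occupied. Move the last dimer on the chain to $e'$, the previous dimer to the place just vacated, and so on. Between exchanges, at most four stations differ from their state in $C$. ∎

**Theorem 1.** *For every $L\ge4$ and every $0<m<N$, $|\Psi_m\rangle$ is the only ground state in its sector, even at $t=0$.*

*Proof.* A zero-energy amplitude is invariant under hops. It therefore suffices to reduce the difference of any two members of $\Omega_m$ by hops.

An even active path in the difference is removed by (M1). If there is an odd path, there is another of the opposite kind. If they are site-disjoint, use (M2) and Lemma 2. Otherwise, follow the first until it meets the second and continue along the second. This gives an even active path in the difference.

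It remains to flip a directed cycle. If it contains a hole and a particle on the same sublattice, two even paths suffice. So assume that its type is constant on each sublattice.

Suppose a directed path from a hole $x$ first meets the cycle at $y$, and the cycle has particles on the sublattice of $x$. Choose such a particle $w\ne y$. Flip $x\leadsto y\leadsto w$, and then $w\leadsto y\leadsto x$ along the other arc. This flips only the cycle. With Lemma 1(a) and mirror symmetry, it covers cycles made entirely of particles or entirely of holes.

Next let all sites of the cycle be high, so that its $A$ sites are particles. Since $m<N$, there is an adding path $P$. If $P$ meets the cycle, the preceding construction applies. Otherwise, use (M2) and Lemma 2 to flip $P$ together with one dimer of the cycle. Then flip $P$ back together with the rest of the cycle. A cycle of low sites is the mirror case and uses $m>0$. ∎

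**Local repair.** For a set $K$ of sites, let $K_r$ be the set of sites within distance $r$ of $K$.

**Lemma 3.** *For each $k$ there is $r=r(k)$ with the following property. Let $|K|\le k$. Let the link set $X$ obey the constraint on $K_r$, and let $Y$ obey it outside $K$. Suppose they agree on a link set $\Gamma$. Suppose also that each site of $K_r\setminus K$ meets either no link of $\Gamma$, or exactly two, one occupied and one empty.*

*Then some admissible $Y'$ agrees with $X$ on $\Gamma$ and on all links touching $K$, and differs from $Y$ only on links inside $K_r$.*

*Proof.* In $Y$, overwrite the links touching $K$ by their values in $X$. Freeze these links and $\Gamma$. Violations now occur only at neighbors of $K$. For $n=0$, delete the unfrozen dimers that conflict with frozen ones. The case $n=z-1$ is the mirror image.

Let $1\le n\le z-2$, and suppose $q_x<0$. Let $U_j$ be the set reachable from $x$ along at most $j<r$ unfrozen arrows. If it contains a site with $q\ge1$, flipping a path to that site reduces the total violation and creates no new one. Assume instead that $q\le0$ on all these sets.

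First, $U_{j+1}\ne U_j$. Otherwise all unfrozen boundary arrows of $U_j$ point inward, so $\sum_{U_j}q$ is as large as the frozen links allow. This sum is negative, whereas it is nonnegative for $X$. Hence $|U_j|>j$.

Now use the flow of Lemma 1 on the unfrozen links only, with $\alpha=n/(z-1)$. At a site of $U_j\setminus K_1$ the outflow is $\alpha-q$ or $1-\alpha-q$, and so is at least $1/z$. At each of the at most $(z+1)k$ sites of $K_1$ it is at least $-z$. Thus
$$
z|U_{j+1}\setminus U_j|\ge |U_j|/z-z(z+1)k .
$$
Growth is exponential beyond a value of $j$ that depends only on $k$ and $z$. This is impossible for large $r$. Sites with $q_x>1$ are the mirror case, and iteration removes all violations. ∎

**Statistics of the ground state.** Let $\nu$ be the measure on all admissible configurations with weights $\lambda^{|C|}$. Choose $\lambda$ so that the mean of $|C|$ is $nN+m$.

A polynomial is *stable* if it does not vanish when all its variables have positive imaginary part. The generating function of incoming arrows without constraints, $\prod_{\langle ab\rangle}(\lambda w_a+w_b)$, is stable. It remains so if some links are pinned. Differentiation, positive rescaling, and the inversion $g(w)\mapsto w^dg(-1/w)$ for degree at most $d$ preserve stability or give zero. In each variable, these operations can discard all powers except two consecutive ones. Hence $\langle\prod_xw_x^{q_x}\rangle_\nu$ is stable, as in Ref. [18].

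Two standard consequences [23] hold for $\nu$, also after conditioning on any pattern of links:

(S1) ${\rm Cov}(q_x,q_y)\le0$ for $x\ne y$.

(S2) For every site set $U$, $\sum_{x\in U}q_x$ is distributed as a sum of independent Bernoulli variables.

Let $a_+$ and $a_-$ be the $\nu$-probabilities that a dimer can be added to, or removed from, a given link. By lattice symmetry, a link is occupied with probability $(n+p)/z$. It is occupied with a specified end high with probability $(n+1)p/z$. Given that it is occupied, (S1) says that the two ends being high are positively correlated events. This and the mirror argument give
$$
\frac{(n+1)^2p^2}{z(n+p)}\le a_-\le\frac{(n+1)p}{z},\qquad
\frac{(z-n)^2(1-p)^2}{z(z-n-p)}\le a_+\le\frac{(z-n)(1-p)}{z}.\tag{2}
$$
Since $a_-=\lambda a_+$, we have $\lambda\asymp1$.

Now superpose admissible configurations $C$ and $C'$. At each site, the numbers of links of $C\setminus C'$ and $C'\setminus C$ differ by at most one. Pair links of the two kinds maximally, uniformly at random and independently at each site. A site touching $s$ links of $C\oplus C'$ has $\lceil s/2\rceil!$ pairings.

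The pairing $\pi$ divides $C\oplus C'$ into open and closed alternating *trails*. Flipping a trail in both configurations preserves admissibility, the sum $|C|+|C'|$, and the probability of $\pi$.

**Lemma 4.** *For every pattern $\tau$ on $k\ge1$ links, $\mu_m(\tau)\lesssim k\,\nu(\tau)$. For a function of $k$ links bounded by 1, the averages in $\mu_m$ and $\nu$ differ by $O(k/\sqrt N)$.*

*Proof.* Let $\sigma^2={\rm Var}_\nu|C|$. By (S2) with $U=A$, $\sigma^2\le N$. Given the links outside one matching $\mathcal M_\delta$, its active links are independently occupied with probability $\lambda/(1+\lambda)$. Equation (2) then gives $\sigma^2\gtrsim N$.

Sample $C$ from $\nu(\cdot|\tau)$ and $C'$ independently from $\nu$. Flip all trails that avoid the $k$ links. The new $C$ has the same law as before, and differs from the original $C'$ on at most $k$ trails. Conditioning on $\tau$ therefore changes the mean and standard deviation of $|C|$ by at most $k$.

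A sum $S$ of independent Bernoulli variables with standard deviation $s$ satisfies
$$
\sup_j\big|s\,{\rm P}(S=j)-\varphi\big((j-\langle S\rangle)/s\big)\big|=O(1/s),
$$
where $\varphi$ is the standard normal density and the constant is universal [24]. By (S2) and Bayes' rule,
$$
\frac{\mu_m(\tau)}{\nu(\tau)}=\frac{\nu(\Omega_m|\tau)}{\nu(\Omega_m)}=1+O(k/\sqrt N)\qquad(k\le\sigma/2).
$$
For larger $k$, the ratio is at most $1/\nu(\Omega_m)\lesssim\sqrt N\lesssim k$, and the second claim is trivial. ∎

**Lemma 5.** *Fix any admissible $C$ and sample $C'$ from $\nu$. The probability that a link $e$ lies on a trail reaching distance $j$ from $e$ is $\lesssim e^{-cj}$. Consequently, that trail has length at least $\ell$ with probability $\lesssim e^{-c\ell^{1/3}}$.*

*Proof.* Follow the trail from $e$ against the arrows of $C$. The other direction is the mirror case. Let $\mathcal A_j$ be the event that this walk exists and reaches distance $j$. Put $r=r(R+1)$ and $s=R+r+1$.

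Take $(C',\pi)\in\mathcal A_{j+2s}$ and stop the walk when it first reaches distance $j+s$. By Lemma 1(a), continue against the arrows of $C$, along a path $P$ of length at most $R$, to a hole $u$ of $C$. Let $K$ be the set of sites of $P$. Whenever the combined walk visits a site of $K_r$ twice, erase the part between the visits.

The result is a walk $\Gamma$ from $e$ to $u$ that repeats no link and no site of $K_r$. Outside $K_r$ it follows $\pi$. It reaches distance $j$ but not $j+2s$.

Set $X=C\oplus\Gamma$. This obeys the constraint on $K_r$, where the only change of type is that $u$ becomes a particle. Let $Y$ be $C'$ with the links of $\Gamma\cap P$ set to their values in $X$. Lemma 3 gives an admissible $C''$ that differs from $C$ on all of $\Gamma$ and agrees with $C$ on the other links at $u$.

Keep $\pi$ outside $K_r$. Inside $K_r$, choose pairings that join successive links of $\Gamma$. The walk from $e$ is now exactly $\Gamma$.

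This maps $\mathcal A_{j+2s}$ into $\mathcal A_j\setminus\mathcal A_{j+2s}$. All changes lie within distance $R+r$ of $u$, and $u$ can be read from the image. The map is therefore boundedly many-to-one and changes probabilities by a bounded factor. Thus
$$
{\rm P}(\mathcal A_{j+2s})\lesssim{\rm P}(\mathcal A_j)-{\rm P}(\mathcal A_{j+2s}),
$$
which gives exponential decay. A trail within distance $j$ has $O(j^3)$ links. ∎

**Off-diagonal correlations.** We can now establish the order.

**Theorem 2.** *For links $e,e'$ with no common site,*
$$
\langle\Psi_m|D_e^+D_{e'}^-|\Psi_m\rangle=\rho+O\big(e^{-c\,{\rm dist}(e,e')}+L^{-3/2}\big),\tag{3}
$$
*where $\rho=a_+a_-$ satisfies*
$$
\frac{(n+1)^2(z-n)^2\,p^2(1-p)^2}{z^2(n+p)(z-n-p)}\le\rho\le\frac{(n+1)(z-n)}{z^2}\,p(1-p).\tag{4}
$$

*Proof.* Let $f,g$ be bounded by 1 and depend on link sets $S,T$. For independent samples from $\nu$,
$$
2\,{\rm Cov}_\nu(f,g)=\big\langle[f(C)-f(C')][g(C)-g(C')]\big\rangle .
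$$
If no trail meets both sets, flipping all trails that meet $S$ reverses the sign of the product. Lemma 5 therefore gives
$$
|{\rm Cov}_\nu(f,g)|\lesssim|S|\,e^{-c\,{\rm dist}(S,T)}.\tag{5}
$$
The left side of Eq. (3) is the $\mu_m$-probability that a dimer can be added at $e$ and one removed at $e'$. Now apply Lemma 4 and Eqs. (5) and (2). ∎

For example, halfway between one and two dimers per site on the diamond lattice, $\rho\ge3/80$.

The same tools control density fluctuations. For $f=\sum_e\phi_eD_e$ and any $\delta$,
$$
\frac1N\sum_{\{e,e'\}\subset\mathcal M_\delta}\langle D_e^+D_{e'}^-\rangle\,|\phi_e-\phi_{e'}|^2\ \le\ {\rm Var}_{\mu_m}f\ \lesssim\ \sum_e|\phi_e|^2 .\tag{6}
$$
For the lower bound, condition on the links outside $\mathcal M_\delta$. A fixed number of dimers is then uniformly distributed over $\kappa\le N$ active links. The conditional variance is $(2\kappa)^{-1}\sum{\rm P}(D_e\ne D_{e'})|\phi_e-\phi_{e'}|^2$, summed over active pairs. Two links are both active with different occupations with probability $2\langle D_e^+D_{e'}^-\rangle$, and averaging gives the bound.

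For the upper bound, take independent $C,C'$ from $\mu_m$ and condition on $\mathcal T=(C\cap C',C\oplus C',\pi)$. Each trail has two states. Even trails choose theirs independently. The odd trails are uniformly divided into two equal groups, adding and removing. The covariance matrix of these signs has norm at most 2. Cauchy-Schwarz within each trail gives
$$
2\,{\rm Var}f=\langle|f(C)-f(C')|^2\rangle\le2\sum_e|\phi_e|^2\langle|\gamma_e|\rangle,
$$
where $\gamma_e$ is the trail through $e$, possibly empty. The probability that a given $\gamma$ is a trail depends on only $O(|\gamma|)$ links of $C'$. Lemma 4 thus implies
$$
{\rm P}_{\mu_m}(\gamma\,|\,C)\lesssim|\gamma|\,{\rm P}_\nu(\gamma\,|\,C),\tag{7}
$$
and $\langle|\gamma_e|\rangle$ is bounded by Lemma 5.

**Excitation gap.** For a function $f$ on $\Omega_m$ and a link set $F$, define
$$
I_F=\big\langle|f(C\oplus F)-f(C)|^2\,\mathbf 1[C\oplus F\in\Omega_m]\big\rangle_{\mu_m},
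$$
$$
\mathcal E=\sum_\eta I_\eta,\qquad \mathcal E^*=\mathcal E+\frac1N\sum_{\{e,e'\}}I_{ee'} .
$$
Here $\eta$ runs over pairs of adjacent links, and $I_{ee'}$ means $I_{\{e,e'\}}$. The expectation of $H$ in the unnormalized state $f|\Psi_m\rangle$ is at least $t'\mathcal E/2$. Equality holds if $f$ depends only on the numbers $d_x$.

**Theorem 3.** *Uniformly in $t\ge0$, the gap of $H$ in the sector $\Omega_m$ obeys*
$$
\Delta\asymp t'L^{-2}.\tag{8}
$$

*Proof of the upper bound.* Take the monomer density wave $f_{\bf k}=\sum_xe^{i{\bf k}\cdot x}d_x$, with $\bf k$ not in the reciprocal lattice of $A$. Its mean is zero. On the link from $a\in A$ to $a+\delta$, its coefficient is $\phi_e=e^{i{\bf k}\cdot a}(1+e^{i{\bf k}\cdot\delta})$.

The sum of $|\phi_e-\phi_{e'}|^2$ over pairs in $\mathcal M_\delta$ is $N^2|1+e^{i{\bf k}\cdot\delta}|^2$. By Theorem 2, all but $O(N)$ of these pairs have $\langle D_e^+D_{e'}^-\rangle\ge\rho/2$. A hop between directions $\delta,\delta'$ changes $f_{\bf k}$ by an amount of modulus $|e^{i{\bf k}\cdot\delta}-e^{i{\bf k}\cdot\delta'}|$. With $g_{\bf k}=z^{-1}\sum_\delta e^{i{\bf k}\cdot\delta}$, these facts and Eq. (6) give
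$$
{\rm Var}f_{\bf k}\asymp N(1+{\rm Re}\,g_{\bf k}),\qquad \mathcal E\lesssim N(1-|g_{\bf k}|^2).\tag{9}
$$
Choosing $|{\bf k}|\asymp1/L$ proves the upper bound.

*Proof of the lower bound.* We must show ${\rm Var}f\lesssim L^2\mathcal E$ for every real $f$. Let $h$ be an extension of $f$ to the sectors $\Omega_{m+j}$ with $|j|\le J$, where $J$ is a sufficiently large lattice constant. Put
$$
\mathcal G=\frac1{|\Omega_m|}\sum_{X,e}[h(X\oplus e)-h(X)]^2,
$$
summed over single-link flips within these sectors. Steps 1 and 2 show ${\rm Var}f\lesssim\mathcal G$ for every extension. Step 3 constructs an extension with $\mathcal G\lesssim\mathcal E^*$. Step 4 shows $\mathcal E^*\lesssim L^2\mathcal E$.

*Step 1: reduction to trail flips.* Take independent $C,C'$ from $\mu_m$. Given $\mathcal T$, they have the same law. Hence
$$
{\rm Var}f=\tfrac12\langle[f(C)-f(C')]^2\rangle\le2\langle{\rm Var}(f|\mathcal T)\rangle .
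$$
For $\kappa$ uniformly random signs with zero sum, the Bernoulli-Laplace inequality [25] states that ${\rm Var}\,g\le(2\kappa)^{-1}\sum_{i<j}\langle(g^{ij}-g)^2\rangle$. Here $g^{ij}$ is $g$ with signs $i,j$ exchanged. Apply this to the $\kappa$ odd trails, and use subadditivity of the variance over independent variables:
$$
{\rm Var}f\le\Big\langle\frac12\sum_{\gamma\ {\rm even}}[f(C\oplus\gamma)-f(C)]^2+\frac1\kappa\sum_{\{\gamma,\gamma'\}}[f(C\oplus\gamma\oplus\gamma')-f(C)]^2\Big\rangle .
$$
The second sum is over odd trails of opposite kinds, and is absent if $\kappa=0$.

Insert $h(C\oplus\gamma)$ into each of its terms and use $(a+b)^2\le2a^2+2b^2$. Flipping both trails preserves the measure, so each piece becomes a single-trail term. Every odd trail has $\kappa/2$ partners, so $\kappa$ cancels. With Eq. (7),
$$
{\rm Var}f\le\Big\langle\sum_\gamma[h(C\oplus\gamma)-h(C)]^2\Big\rangle_{\mu_m\otimes\mu_m}\lesssim\Big\langle\sum_\gamma|\gamma|\,[h(C\oplus\gamma)-h(C)]^2\Big\rangle_{\mu_m\otimes\nu}.\tag{10}
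$$

*Step 2: reduction to single links.* Let $\gamma$ visit $v_0,\dots,v_\ell$, and let $\gamma_i$ be its first $i$ links. The sets $C\oplus\gamma_i$ and $C'\oplus\gamma_i$ can violate the constraint only on $K=\{v_0,v_i\}$. Repair them inside $K_r$, $r=r(2)$, using Lemma 3 with $\Gamma$ empty and any admissible $X$. Call the results $C_i,C_i'$. Make no repair for $i=0$ or $i=\ell$.

The configurations $C_{i-1}$ and $C_i$ differ only inside $K_{r+1}$. Lemma 1(c) joins them by a bounded number of flips inside $K_{r+R+1}$. Since $\gamma$ alternates, the dimer number stays within a bounded distance of $|C|$. This fixes $J$.

Let $\Phi(X;x,y)$ be the sum of $[h(Y\oplus e)-h(Y)]^2$ over all flips in the sectors $|j|\le J$ such that $Y$ and $Y\oplus e$ differ from $X$ only inside $\{x,y\}_{r+R+1}$. Cauchy-Schwarz gives
$$
[h(C\oplus\gamma)-h(C)]^2\lesssim|\gamma|\sum_{i=1}^\ell\Phi(C_i;v_0,v_i).
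$$
Equation (10) becomes
$$
{\rm Var}f\lesssim\frac1{|\Omega_m|}\sum_{X,x,y}W(X;x,y)\,\Phi(X;x,y).\tag{11}
$$
Here $W$ is the sum of $\nu(C')\,{\rm P}(\pi|C,C')\,|\gamma|^2$ over all $(C,C',\pi,\gamma,i)$ with $(C_i,v_0,v_i)=(X,x,y)$.

Encode each term of $W$ by $(C_i',\pi')$, where $\pi'$ is a pairing for $(X,C_i')$ that agrees with $\pi$ outside $K_r$. Its probability is comparable to that of $(C',\pi)$.

The encoding is boundedly many-to-one. To invert it, specify the unrepaired links and the old pairings inside $K_r$, together with the first and last links of $\gamma_i$. These data determine $C\oplus C'$ and $\pi$, then $\gamma_i$, and then $C$ and $C'$.

Let $\Lambda$ be the total length of the trails of $(X,C_i',\pi')$ that visit $K_r$. Every link of $\gamma$ not inside $K_r$ lies on such a trail, as one sees by following $\gamma$ backward. So ${\rm dist}(x,y)\le|\gamma|\le\Lambda+O(1)$. Lemma 5, applied to the fixed configuration $X$, yields
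$$
W(X;x,y)\lesssim\exp[-c\,{\rm dist}(x,y)^{1/3}].
$$
Finally, $|\Omega_m|^{-1}\sum_X\Phi(X;x,y)$ is at most a constant times the part of $\mathcal G$ with $e$ near $x$ or $y$. Summing Eq. (11) over $x,y$ gives ${\rm Var}f\lesssim\mathcal G$.

*Step 3: restoring number conservation.* We first claim that, for $F$ of bounded size,
$$
I_F\lesssim\sum_{g\in F}\mathcal D_g,\qquad
\mathcal D_g=\frac1N\Big[\mathcal E^*+\sum_{e:\,{\rm dist}(e,g)\le R}\ \sum_{e'\ne e}I_{ee'}\Big].\tag{12}
$$
Note that $\sum_g\mathcal D_g\lesssim\mathcal E^*$.

Join $C$ to $C\oplus F$ by the flips $e_1,\dots,e_s$ of Lemma 1(c). Choose short odd active paths $P_1,\dots,P_s$, site-disjoint from one another and from all the $e_i$. Require $P_i$ to compensate the change of dimer number caused by $e_i$. Lemma 1(b) provides $\gtrsim N^s$ choices.

By (M2), flip $e_i$ together with $P_i$ for each $i$ in turn. Half the paths were adding and half removing, so (M2) also restores them in pairs. This route from $C$ to $C\oplus F$ stays in $\Omega_m$ and has a bounded number of moves.

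Apply Cauchy-Schwarz and average over the paths. For fixed links and paths, each intermediate configuration determines $C$ up to a bounded number of choices. The lattice has $O(N)$ short paths, and $O(1)$ through a given link. Thus each hop gets weight $O(1/N)$, as does each exchange involving some $e_i$. Each exchange between two paths gets weight $O(1/N^2)$. This proves Eq. (12).

For $X\in\Omega_{m+j}$, now define $h(X)$ as the average of $f(X\oplus P_1\oplus\dots\oplus P_{|j|})$. The average is over site-disjoint short active paths, all removing if $j>0$ and all adding if $j<0$. There are $\gtrsim N^{|j|}$ such tuples.

Choose tuples independently for $X$ and $X\oplus e$, with $s\le2J$ paths in total. The two resulting members of $\Omega_m$ differ by $e\oplus P_1\oplus\dots\oplus P_s$. Jensen's inequality and summation over $X$ give
$$
\mathcal G\lesssim\sum_{s=1}^{2J}N^{-s}\sum_{e,P_1,\dots,P_s}I_{e\oplus P_1\oplus\dots\oplus P_s},
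$$
where the $P_i$ now run over all short lattice paths. A given link occurs in $O(N^s)$ terms. Equation (12) gives $\mathcal G\lesssim\mathcal E^*$.

*Step 4: from long jumps to hops.* In Lemma 2, an intermediate configuration determines $C$ up to polynomially many choices in $D={\rm dist}(e,e')$. So there is a constant $b$ with
$$
I_{ee'}\lesssim(1+D)^b\sum_{\eta:\,{\rm dist}(\eta,e)\le D+O(1)}I_\eta .\tag{13}
$$
To obtain the sharp power, we apply this only over short random distances.

Let $e,e'$ be site-disjoint. Along a shortest path between them, place balls $\mathcal B_1,\dots,\mathcal B_{k-1}$ of radius $R$ at bounded spacing, with $k\lesssim L$. Take them disjoint from one another and from $\mathcal B_0=e$ and $\mathcal B_k=e'$. Make these choices covariant under the $N$ translations that preserve $A$. Pick a link $g_i$ uniformly and independently in each $\mathcal B_i$.

A link is active exactly when both its ends have $n$ dimers on their other links. Permuting the occupations of the active $g_i$ therefore preserves both $\mu_m$ and the set of active $g_i$. The exchange of $e$ and $e'$ is a product of exchanges of successive active $g_i$, each used at most twice.

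For every fixed configuration, Lemma 1(a) shows that all chosen links between $g_i$ and $g_j$ are inactive with probability $\lesssim e^{-c(j-i)}$. Cauchy-Schwarz and Eq. (13) now give
$$
I_{ee'}\lesssim L\sum_{i<j}e^{-c(j-i)}\max_{g\in\mathcal B_i,\,g'\in\mathcal B_j}I_{gg'}
\lesssim L\sum_i\sum_\eta e^{-c\,{\rm dist}(\eta,\mathcal B_i)}I_\eta .
$$
There are $O(N)$ translation classes of pairs, each with $O(L)$ balls. Summing gives $\sum I_{ee'}\lesssim NL^2\mathcal E$. Hence $\mathcal E^*\lesssim L^2\mathcal E$, which completes the proof. ∎

## III. Cubic lattice

Now take the periodic cubic lattice with $L^3$ sites, $L\ge4$ even, and $z=6$. Section II used only that the lattice is connected, periodic, bipartite and regular, that its balls have volume $O(j^3)$, and that all directed links are equivalent by symmetry. Theorems 1–3 therefore hold unchanged.

**Surface operator.** Let $V$ be a cube of $l^3$ sites, $l<L$, and define
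$$
Q=\sum_{x\in V}q_x,\qquad Z(\theta)=e^{i\theta Q}.
$$
Up to a constant, $Q$ is the number of arrows entering $V$. Up to a fixed sign, $Z(\pi)$ is the parity of the dimers crossing the surface. This is the operator measured in Ref. [9].

**Theorem 4.** *There is a constant $\beta$ such that, up to additive errors $O(l^2L^{-3/2})$,*
$$
|\cos(\theta/2)|^{\beta l^2}\le\big|\langle\Psi_m|Z(\theta)|\Psi_m\rangle\big|\le\exp\big[-2p(1-p)\,l^2\sin^2(\theta/2)\big].\tag{14}
$$
*Moreover, $|\langle Z(\pi)\rangle|\ge1-2\min(p,1-p)\,l^3$ for all $L$ and $m$.*

*Proof.* Since $Q$ depends on $O(l^2)$ links, Lemma 4 lets us work with $\nu$. By (S2), there are numbers $r_j\in[0,1]$ with ${\rm Var}\,Q=\sum_jr_j(1-r_j)$ and
$$
|\langle Z(\theta)\rangle_\nu|^2=\prod_j\big[1-4r_j(1-r_j)\sin^2(\theta/2)\big].
$$
For $u,s\in[0,1]$ we have $(1-s)^u\le1-us\le e^{-us}$. Therefore
$$
|\cos(\theta/2)|^{4{\rm Var}\,Q}\le|\langle Z(\theta)\rangle_\nu|\le e^{-2\sin^2(\theta/2)\,{\rm Var}\,Q}.
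$$
Equation (5), applied to the surface links, gives ${\rm Var}\,Q\lesssim l^2$.

For the opposite bound, put $\chi_{xy}=-{\rm Cov}_\nu(q_x,q_y)$ for $x\ne y$. By (S1), this equals $|{\rm Cov}_\nu(d_x,d_y)|$ and so depends only on $y-x$. The total $\sum_xq_x=N$ does not fluctuate. Hence
$$
\sum_{y\ne x}\chi_{xy}=p(1-p),\qquad{\rm Var}\,Q=\sum_{x\in V,\ y\notin V}\chi_{xy}.
$$
Every nonzero translation moves at least $l^2$ sites out of $V$, so ${\rm Var}\,Q\ge p(1-p)l^2$.

Finally, under $\mu_m$ the cube contains a high site with probability at most $pl^3$, and a low site with probability at most $(1-p)l^3$. The parity is fixed when either kind is absent. ∎

The upper bound proves the superexponential decay observed in Ref. [9]. For $0<\theta<\pi$ the decay is exactly an area law. The theorem also brackets the crossover. At small doping, the spin-ice parity signal survives for $l\ll p^{-1/3}$ and is lost for $l\gg p^{-1/2}$.

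Equation (14) also holds on the diamond lattice, for a block of $l^3$ unit cells. By symmetry, the partner of $x$ in its own cell carries at most a quarter of $\sum_y\chi_{xy}$. Counting the other displacements on both sublattices gives ${\rm Var}\,Q\ge\frac32p(1-p)l^2$.

**Single-mode dispersions.** The SMA energy of a density wave $f$ is the energy of the normalized state $f|\Psi_m\rangle$.

**Theorem 5.** *For all allowed momenta other than $0$ and $(\pi,\pi,\pi)$, the monomer structure factor $S({\bf k})=\langle|f_{\bf k}|^2\rangle/L^3$ and the monomer SMA energy satisfy*
$$
S({\bf k})\asymp\sum_{i=1}^3(1+\cos k_i),\qquad
\omega_{\rm SMA}({\bf k})\asymp t'\sum_{i=1}^3(1-\cos k_i).\tag{15}
$$
*The SMA energy of the density of dimers parallel to one axis is $\gtrsim t'$ at every nonzero momentum.*

*Proof.* We first show that each hop is available with probability $\gtrsim1$. For $n\le z-2$, occupy $n$ matchings $\mathcal M_\delta$ that avoid both links of the hop, and also occupy one of those two links. The hop is available in this configuration $X$. The case $n=z-1$ is the mirror image.

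Lemma 3 inserts the pattern of $X$ at the three sites of the hop into any admissible configuration, by a bounded local change. The pattern thus has $\nu$-probability $\gtrsim1$. Lemma 4 transfers this to $\mu_m$.

The second estimate in Eq. (9) is therefore two-sided. Since $g_{\bf k}=\frac13\sum_i\cos k_i$ is real, Eq. (15) follows.

For the dimer density, a hop between a parallel and a perpendicular link changes $f$ by a number of modulus one. Thus $\mathcal E\gtrsim N$, while ${\rm Var}f\lesssim N$ by Eq. (6). ∎

This confirms the lifted photon and the quadratic mode at $\Gamma$ in the SMA results of Ref. [9]. That work also reports vanishing structure factors and additional soft monomer modes at $(\pi,0,0)$ and $(\pi,\pi,0)$. Equation (15) excludes these for the equal-weight state on the whole sector and the Hamiltonian (1).

A dynamics with only collinear hops would produce zeros at exactly these momenta. It conserves the monomer number on each of the eight sublattices of spacing two. We do not know whether this explains the reported data.

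## IV. Discussion and outlook

At every noninteger filling, the doped RK point on the diamond and cubic lattices is a condensate with a unique ground state in each number sector and dynamical exponent 2. Theorem 3 concerns the entire spectrum of the sector. In particular, no remnant of the flux sectors survives at energies parametrically below $t'/L^2$.

The proof uses only hops. Adding any further nonnegative, number-conserving terms that annihilate $|\Psi_m\rangle$ therefore preserves uniqueness and the lower bound on the gap. Through the correspondence between RK Hamiltonians and classical dynamics [26], the local hop algorithm has a relaxation time of order $L^2$ sweeps.

Several questions remain open. The constants in Eqs. (3), (8) and (15) are not uniform as $p\to0$ or $p\to1$, and nothing here proves that the undoped state is a Coulomb liquid. For $n\ge1$ and small $p$, Eq. (4) places the condensate between orders $p^2$ and $p$, and Theorem 4 places the crossover length between $p^{-1/3}$ and $p^{-1/2}$. A dilute gas of deconfined monomers would give $p^2$ and $p^{-1/3}$, but we have not proved these values. Perturbations away from the RK point, which a Rydberg implementation will contain, require other methods.
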